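\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sD}{\mathsf D}
\newcommand{\sn}{\mathsf n}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Continuity of the global attractor\\ for the modified phase-field crystal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The modified phase-field crystal equation is obtained by adding an inertial term $\beta\phi_{tt}$ to the phase-field crystal equation. Grasselli and Wu constructed exponential attractors that depend continuously on $\beta$. We prove that the global attractors themselves are continuous in the symmetric Hausdorff distance at every $\beta\ge0$, the singular limit included, and that they attract uniformly in $\beta$. No assumption is made on the equilibria. The result follows from a persistence theorem for backward bounded orbits of analytic gradient systems with inertia. For cubic nonlinearities, this theorem also removes the hyperbolicity assumption from the lower semicontinuity theorem of Hale and Raugel for the damped wave equation.
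\end{abstract}

\section{Introduction}

We study the modified phase-field crystal (MPFC) equation
\begin{equation}\label{mpfc}
\beta\phi_{tt}+\phi_t=\Delta[\Delta^2\phi+2\Delta\phi+f(\phi)],\qquad f(\phi)=\phi^3+(1-\epsilon)\phi,
\end{equation}
in $Q=(0,1)^n$, $n\le3$, with periodic boundary conditions. Here $\phi$ describes the atomic density, $\epsilon$ measures the undercooling and $\beta\ge0$ is a relaxation time. For $\beta=0$ this is the parabolic phase-field crystal (PFC) equation of Elder et al.\ \cite{EKHG}. The inertial term was introduced in \cite{SHP} to separate the elastic time scale from the diffusive one. It changes the type of the equation, and the basic question is whether it also changes the long-time dynamics when $\beta$ is small.

Grasselli and Wu proved that \eqref{mpfc} is well posed in the energy space and has a global attractor $\A_\beta$ \cite{GW1}. In \cite{GW2} they constructed exponential attractors $\mathcal M_\beta\supset\A_\beta$ that are H\"older continuous in $\beta$. Exponential attractors are not unique and contain transient states. Their continuity does not exclude that a part of $\A_0$ disappears as soon as $\beta>0$. To exclude this one needs the \emph{lower} semicontinuity of $\A_\beta$.

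For the damped wave equation with vanishing inertia, Hale and Raugel proved upper semicontinuity in \cite{HR1}, and lower semicontinuity in \cite{HR2} under the assumption that all equilibria are hyperbolic. This assumption has remained the standard one (see \cite{BV,Ra} and, for a recent instance, \cite{Zh}). Some non-hyperbolic problems with a low-dimensional degeneracy are treated in \cite{EK,Ko}. Without structural assumptions, continuity is known on a residual set of parameters (see \cite{HOR}), which says nothing about a given value such as $\beta=0$. It is also known to be equivalent to uniform attraction \cite{HOR,LK}. The lack of lower semicontinuity results is one of the main reasons for using exponential attractors \cite{MZ}. For \eqref{mpfc} the hyperbolic theory is of no help: because of translation invariance, no nonconstant equilibrium is hyperbolic.

We prove that $\beta\mapsto\A_\beta$ is continuous on $[0,\infty)$, for every undercooling and every mass (Theorem \ref{main}). In fact, every complete bounded trajectory persists when $\beta$ varies. The mechanism is general. It applies to equations $\beta u''+u'+\nabla\E(u)=0$ with an analytic energy, however degenerate the critical points are (Theorem \ref{pers}).

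The idea is the following. A trajectory on the attractor leaves an equilibrium at a rate $O(|t|^{-a})$, by the \L ojasiewicz--Simon inequality. A change of $\beta$ produces a forcing term proportional to $u''$. We show that $u''=O(|t|^{-2-a})$, and that the equation linearized along the trajectory can be solved with the loss of only one power of $|t|$. The correction is then $o(1/|t|)$, which is just enough to absorb the quadratic terms. For both facts we have to rule out oscillations, in particular of the small eigenvalues of the linearization. This is done in Proposition \ref{tame}, which is a version, with errors and to finite accuracy, of the non-oscillation property for gradient trajectories discussed by Kurdyka, Mostowski and Parusi\'nski \cite{KMP}. Our proof builds on their idea of a control function, on Kurdyka's talweg argument \cite{Ku}, and on an estimate for moving level sets in the spirit of \cite{DD}. Slowly converging solutions of evolution equations were reduced to perturbed gradient systems by Choi and Hung \cite{CH}; we need such a reduction to arbitrary order.

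The results are stated in Section \ref{s2}. Section \ref{s3} collects the \emph{a priori} estimates. Section \ref{s4} deals with perturbed gradient systems in finite dimension, and Section \ref{s5} contains the proofs of the main results.

\section{Preliminaries and main results}\label{s2}

\subsection{Notation and functional spaces}

We write $H^k_p$ for the periodic Sobolev spaces on $Q$, $\|\cdot\|_k$ for their norms, $\langle\phi\rangle$ for the mean value, and $\overline\phi=\phi-\langle\phi\rangle$. A dot marks subspaces of functions with zero mean, on which $A_0=-\Delta$ is positive. The Hausdorff semidistance and the symmetric Hausdorff distance in a space $X$ are $\dist_X$ and $\dist_X^{\rm sym}$. Given $M,M'>0$, the phase space used in \cite{GW2} is
\[
\mathcal X_\beta=\{(\phi_0,\phi_1)\in H^2_p\times H^{-1}_p:\ |\beta\langle\phi_1\rangle+\langle\phi_0\rangle|\le M,\ |\langle\phi_1\rangle|\le M'\},
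\]
with the norm $(\|\phi_0\|_2^2+\beta\|\phi_1\|_{-1}^2)^{1/2}$. The second component is ignored if $\beta=0$. Let $\mathcal B_\beta(R)$ be the ball of radius $R$ in $\mathcal X_\beta$.

We use the following facts from \cite{GW1} and \cite[Sections 3 and 4]{GW2}. Equation \eqref{mpfc} generates a semigroup $S_\beta(t)$ on $\mathcal X_\beta$, which has a global attractor $\A_\beta$. For each $\beta_0>0$ there are $R_0$ and times $t_R$ such that
\begin{equation}\label{abs}
S_\beta(t)\mathcal B_\beta(R)\subset\mathcal B_\beta(R_0),\qquad t\ge t_R,\quad \beta\in[0,\beta_0].
\end{equation}
A solution is \emph{complete and bounded} if it is defined on $\R$ and bounded in the above norm. Since $\beta\langle\phi_{tt}\rangle+\langle\phi_t\rangle=0$, such a solution has constant mean. Hence $\A_\beta=\bigcup_{|m|\le M}\A_\beta^m$, where
\[
\A^m_\beta=\{(\phi(0),\phi_t(0)):\ \phi\text{ is a complete bounded solution with }\langle\phi\rangle=m\}.
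\]
We use this formula for $\beta=0$ as well. This is the usual lifting of the parabolic attractor.

We shall also work in an abstract setting. Let $A$ be a positive self-adjoint operator with compact inverse in a real Hilbert space $H$, and let $V=D(A^{1/2})$. Let $g:V\to H$ be real analytic, with $(g(u),w)_H=D\mathcal G(u)w$ for a functional $\mathcal G$ on $V$. Put $\E(u)=\frac12\|u\|_V^2+\mathcal G(u)$ and $\nabla\E(u)=Au+g(u)$, and consider
\begin{equation}\label{abst}
\beta u''+u'+Au+g(u)=0 .
\end{equation}
Solutions are taken in $C(V)\cap H^1_{loc}(H)$, with $u'\in C(H)$ if $\beta>0$. We set
\[
|u(t)|_\beta^2=\|u(t)\|_V^2+\beta\|u'(t)\|_H^2 .
\]
For solutions of mean $m$, equation \eqref{mpfc} has the form \eqref{abst} with $u=\overline\phi$ and
\begin{equation}\label{dict}
H=\dot H^{-1}_p,\quad V=\dot H^2_p,\quad A=A_0(A_0^2-2A_0+2),\quad g(u)=A_0\big(\overline{f(m+u)}-2u\big).
\end{equation}
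Here $(u,w)_H=(A_0^{-1}u,w)_{L^2}$, and $g$ is a continuous polynomial map because $H^2_p$ is an algebra.

\subsection{Main results}

\begin{theorem}\label{main}
Let $n\le3$, $\epsilon\in\R$ and $M,M'>0$. The global attractors of \eqref{mpfc} have the following properties.

{\rm(P1)} For every $\beta_*\ge0$ and $k\in\mathbb N$,
\[
\lim_{\beta\to\beta_*}\dist^{\rm sym}_{H^k_p\times H^k_p}(\A_\beta,\A_{\beta_*})=0 .
\]
The same holds for $\A^m_\beta$, for each fixed mass $m$.

{\rm(P2)} Let $\phi$ be a complete bounded solution for the parameter $\beta_*\ge0$. There are $\sigma>1$ and $C>0$ such that, for all $\beta\ge0$ close to $\beta_*$, equation \eqref{mpfc} has a complete bounded solution $\phi^\beta$ with the same mean and
\[
\|\phi^\beta(t)-\phi(t)\|_2\le C|\beta-\beta_*|(1+|t|)^{-\sigma},\qquad t\le0 .
\]

{\rm(P3)} For all $R,\beta_0>0$,
\[
\lim_{t\to\infty}\ \sup_{\beta\in[0,\beta_0]}\dist_{\mathcal X_\beta}\big(S_\beta(t)\mathcal B_\beta(R),\A_\beta\big)=0 .
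\]
\end{theorem}

It is a consequence of the following general result.

\begin{theorem}\label{pers}
Let $u$ solve \eqref{abst} with $\beta=\beta_*\ge0$ on $(-\infty,0]$, and assume that $u,u',u'',u'''$ are continuous and bounded in $D(A)$. There are $\sigma>1$ and $C>0$ such that, for all $\beta\ge0$ close to $\beta_*$, equation \eqref{abst} has a solution $u^\beta$ on $(-\infty,0]$ with
\[
|u^\beta(t)-u(t)|_\beta\le C|\beta-\beta_*|(1+|t|)^{-\sigma},\qquad t\le 0.
\]
\end{theorem}

\begin{corollary}\label{wave}
Let $\Omega\subset\R^n$, $n\le3$, be a smooth bounded domain, $f$ a cubic polynomial with positive leading coefficient, and $h\in L^2(\Omega)$. Let $\mathcal W_\beta$ be the global attractor of
\[
\beta u_{tt}+u_t-\Delta u+f(u)=h,\qquad u|_{\partial\Omega}=0,
\]
lifted as above if $\beta=0$. Then $\dist_{H^1_0\times L^2}(\mathcal W_0,\mathcal W_\beta)\to0$ as $\beta\to0$.
\end{corollary}

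\begin{remark}
The constants in {\rm(P2)} depend on the trajectory, and no rate is claimed in {\rm(P1)} or {\rm(P3)}. In contrast with \cite{GW2}, the analyticity of the nonlinearity is essential to the proof.
\end{remark}

\section{\textit{A priori} estimates}\label{s3}

We fix $\beta_0>0$. The constants $c,C>0$ do not depend on $\beta\in[0,\beta_0]$.

\begin{lemma}\label{lin}
Let $L$ be self-adjoint in $H$, with $D(L)=D(A)$ and $L-A\in\mathcal L(V,H)$. For every bounded continuous $h:\R\to(\ker L)^\perp$, the equation $\beta w''+w'+Lw=h$ has exactly one solution with values in $(\ker L)^\perp$ and $\sup_t|w(t)|_\beta<\infty$. It satisfies
\begin{equation}\label{green}
|w(t)|_\beta^2\le C\int_\R e^{-c|t-s|}\|h(s)\|_H^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
On the positive spectral subspace of $L$ we test the equation by $w'+\eta w$ with small $\eta>0$. This gives a functional $\mathcal Y$, uniformly equivalent to $|w|_\beta^2$, such that
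\begin{equation}\label{diss}
\mathcal Y'+c\big(\mathcal Y+\|w'\|_H^2\big)\le C\|h\|_H^2 ,
\end{equation}
and the claim follows there. For each of the finitely many negative eigenvalues $-\kappa$ we write
\[
\beta\partial_t^2+\partial_t-\kappa=(\beta\partial_t+1+\beta\nu)(\partial_t-\nu),\qquad \nu+\beta\nu^2=\kappa,\quad\nu\ge c.
\]
We invert the first factor from $-\infty$ and the second from $+\infty$. The resulting kernel $k$ satisfies $\int e^{c|t|}(k^2+\beta k'^2)\,dt\le C$, which gives \eqref{green}.
\end{proof}

\begin{lemma}\label{smooth}
Every space-time derivative of a complete bounded solution of \eqref{mpfc} with $|\langle\phi\rangle|\le M$ is bounded, uniformly with respect to the solution and to $\beta\in[0,\beta_0]$.
\end{lemma}

\begin{proof}
By \eqref{abs}, $u=\overline\phi$ is uniformly bounded in $H^2_p$. If it is bounded in $H^k_p$, $k\ge2$, then $g(u)$ is bounded in $H^{k-2}_p$. Lemma \ref{lin} with $L=A$ and $h=-A_0^{(k-1)/2}g(u)$ then bounds $u$ in $H^{k+1}_p$. Next, $u'$ is the bounded solution $w$ of $\beta w'+w=-\nabla\E(u)$, that is, the convolution in time of $-\nabla\E(u)$ with a probability measure. This bounds all time derivatives in all $H^k_p$ by induction.
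\end{proof}

We shall use Landau's inequality: if $w=O(|t|^{-\kappa})$ and $w''$ is bounded, then $w'=O(|t|^{-\kappa/2})$. The next lemma is the backward form of a standard argument \cite{HJ,Si}.

\begin{lemma}\label{loj}
Let $u$ be as in Theorem \ref{pers}. There are an equilibrium $u_*$ and a rational $a\in(0,1)$ such that $\|u(t)-u_*\|_V+\|u'(t)\|_H=O(|t|^{-a})$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
The energy identity gives $u'\in L^2(-\infty,0;H)$, so $u',u''\to0$. Hence the $\alpha$-limit set is compact in $V$ and consists of equilibria with a common energy, say $0$. The functional $\E$ is analytic and its second derivative is Fredholm from $V$ to $V'$. Therefore the \L ojasiewicz--Simon inequality $|\E|^{1-\vartheta}\le C\|\nabla\E\|_{V'}$ holds near this set, for some $\vartheta\in(0,\frac12)$ (see \cite{HJ}). Put
\[
\mathcal Y=-\E(u)-\tfrac{\beta_*}2\|u'\|_H^2-\eta\beta_*(u',A^{-1}\nabla\E(u))_H,\qquad \mathcal D=\|u'\|_H+\|\nabla\E(u)\|_{V'} .
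\]
By symmetry $g'(u)$ is bounded from $H$ to $V'$, so $\mathcal Y'\ge c\mathcal D^2$ for small $\eta>0$. Thus $\mathcal Y\ge0$, and $\mathcal Y^{1-\vartheta}\le C\mathcal D$ near $-\infty$. Where $\mathcal Y>0$ we get $(\mathcal Y^\vartheta)'\ge c\mathcal D\ge c\mathcal Y^{1-\vartheta}$, whence
\[
\int_{-\infty}^t\|u'\|_H\,ds\le C\mathcal Y(t)^\vartheta\le C|t|^{-\vartheta/(1-2\vartheta)}.
\]
Interpolation with the bound in $D(A)$ and Landau's inequality complete the proof.
\end{proof}

\section{Perturbed gradient systems in finite dimension}\label{s4}

This section is independent of the previous ones and has its own notation. A \emph{Nash} function is a smooth semialgebraic function. Our aim is the following.

\begin{proposition}\label{tame}
Let $U$ be a Nash function near $0\in\R^d$, let $a>0$ and $N\in\mathbb N$, and let $x(t)$ be a $C^1$ curve with
\[
|x|=O(t^{-a}),\qquad|\dot x+\nabla U(x)|=O(t^{-N-2})\qquad\text{as }t\to\infty .
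\]
Then there is a curve $z(t)=x(t)+O(t^{-N})$ such that $t^\kappa h(z(t))$ has a limit in $[-\infty,\infty]$ for every $\kappa\in\mathbb Q$ and every semialgebraic $h:\R^d\to\R$.
\end{proposition}

We first make time a coordinate. Fix an integer $\nu>1/a$, append $\tau=t^{-1/\nu}$ to $x$, and add $\tau^{\nu+2}/(\nu(\nu+2))$ to $U$. The differential inequality is preserved, and the distance from $x$ to the $\tau$-axis is $o(\tau)$. The function $T=\tau^{-\nu}$ satisfies $T(z)/t\to1$ whenever $|z-x(t)|=o(\tau)$.

We shall approximate $x$ by curves lying in semialgebraic manifolds of increasing dimension. At each step we show that the suitably rescaled normal component of $x$ has finite length.

\subsection{Types and germs}

All sets and maps below, except functions of $t$, are semialgebraic. We use freely cell decomposition, semialgebraic choice and the basic properties of dimension \cite{BCR,vdD}. A \emph{$k$-graph} is the graph of a Nash map with bounded differential over an open subset of a coordinate $k$-plane. A set of dimension $k$ is a finite union of $k$-graphs and of a set of smaller dimension.

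A \emph{type} $p$ is an ultrafilter of semialgebraic sets. Its dimension $k$ is the least dimension of its members; we always have $k\ge1$. Then $p$ contains a $k$-graph $B$, which we may shrink, and gradients are taken along $B$. A property holds \emph{near $p$} if it holds on a member of $p$. A curve \emph{tends to $p$} if it eventually stays in each member of $p$.

The germs at $p$ of real functions form an ordered field $K_p$. Each germ is Nash and of constant sign near $p$, and it has a limit in $[-\infty,\infty]$ along $p$. We write $h\lesssim h'$ or $h\ll h'$ if the limit of $|h/h'|$ is finite or zero, respectively. If $h\lesssim h'\lesssim h$, we write $h\asymp h'$ and say that the germs have the same \emph{order}. In the coordinates of the $k$-plane, a germ $h\ne0$ satisfies a nontrivial equation $\sum\pi_jh^j=0$ with polynomial coefficients. The two largest terms have the same order, so
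\begin{equation}\label{order}
h\asymp|\pi_i/\pi_j|^{1/(j-i)}\quad\text{for some } i<j .
\end{equation}

\begin{lemma}\label{reg}
Let $B$ be a $k$-graph.

{\rm(i)} For each $S\subset B$ there is a nonempty $Y\subset\overline B$ with $\dim Y<k$ such that, for $b\in S$, the projection of $S$ to the $k$-plane contains the ball of radius $c\dist(b,Y)$ around that of $b$.

{\rm(ii)} If $B\in p$, $\dim p=k$ and $h\in K_p$, then $\dist(\cdot,Y)|\nabla h|\lesssim h$ for some nonempty $Y\subset\overline B$ with $\dim Y<k$.
\end{lemma}

\begin{proof}
(i) Let $Y$ contain $\overline B\setminus B$ and the boundary of $S$ in $B$. The lift of a segment has comparable length, and it cannot leave $S$ without meeting $Y$.

(ii) We work in the $k$-plane. By (i), we can make finitely many given germs have constant sign on the ball of radius $R=c\dist(b,Y)$ around $b$. If $h$ is bounded, constant signs of $\partial_ih$ and $\partial_i^2h$ give $R|\partial_ih(b)|\le2\sup|h|$. If $h$ is a polynomial, constant signs of $h$ and $\partial_ih$ give $|h|\le|h(b)|$ on a segment of length $R$ issuing from $b$ in the $i$-th direction. Markov's inequality then yields $R|\partial_ih(b)|\le C|h(b)|$. By \eqref{order}, these two cases imply the general one.
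\end{proof}

In particular, suppose that $b(t)$ tends to $p$, that $b'(t)\in B$, and that $|b'-b|=o(\dist(b,Y))$ whenever $\dim Y<k$. Then $b'$ tends to $p$, and $h(b')/h(b)\to1$ for every germ $h\neq0$.

A germ $\rho>0$ is \emph{admissible} if $\rho|\nabla h|\lesssim h$ for all $h\in K_p$. A \emph{gauge} is a seminorm on tangent vectors of the form
\[
[\xi]=\textstyle\sum_i|d\varphi_i(\xi)|,
\]
with finitely many bounded germs $\varphi_i$. Gauges will be enlarged whenever necessary. Subtracting from each $\varphi_i$ its limit, we see that for admissible $\rho$
\begin{equation}\label{small}
\rho[\xi]\le o(1)|\xi|,\qquad[\nabla h]\le o(1)|h|/\rho^2\quad(h\in K_p).
\end{equation}
Here $o(1)$ is a germ with limit zero.

\begin{lemma}\label{sweep}
Let $\rho$ be admissible, $\Theta$ a bounded manifold, and $G(b,\theta)$ a $C^1$ function on an open subset of $B\times\Theta$. For $b$ near $p$ and a suitable gauge:

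{\rm(i)} $\rho|\nabla_bG|\le C(|G|+|\nabla_\theta G|)$;

{\rm(ii)} $|\partial_bG\,\xi|\le|\nabla_\theta G|\,[\xi]$ on $\{G=0\}$;

{\rm(iii)} if $G$ is bounded, then $|\partial_bG\,\xi|\le(1+|\nabla_\theta G|)[\xi]$.
\end{lemma}

\begin{proof}
Along any section $\theta(b)$ we have
\begin{equation}\label{chain}
\partial_bG=d\big(G(b,\theta(b))\big)-\nabla_\theta G\cdot d\theta ,
\end{equation}
and the components of $\theta(b)$ are bounded germs. So (i) holds along every section, with a constant depending on the section. If (i) failed, semialgebraic choice would give a section along which no constant works.

By (i), the covectors $\partial_bG/|\nabla_\theta G|$ at the zeros of $G(b,\cdot)$ form a bounded set for each $b$, and $\partial_bG=0$ at those zeros where $\nabla_\theta G=0$. Choose sections of $\{G=0\}$ whose covectors form a basis of the span of this set, with volume at least half the supremum. By Cramer's rule, every covector of the set is a combination of these with coefficients bounded by $2$. Now \eqref{chain} gives (ii). For (iii), apply (ii) to $G(b,\theta)-s$, with $s$ as an additional bounded variable.
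\end{proof}

\subsection{A length estimate}

A \emph{chart} consists of a type $p\ni B$, an admissible germ $\rho$, a germ $\delta_0>0$, and a Nash map $\Psi(b,\theta)$ from $B\times\Theta$ to the domain of $U$. Here $\Theta$ is the unit sphere or the closed unit ball of some $\R^l$. We require that, for some gauge and $b$ near $p$,
\begin{equation}\label{chart}
\begin{gathered}
c\rho|\upsilon|\le|\Psi_\theta\upsilon|\le C\rho|\upsilon|,\qquad
|\Psi_b\xi\cdot\Psi_\theta\upsilon|\le\rho^2[\xi]\,|\upsilon|,\\
|\Psi_b\xi\cdot\Psi_b\eta-\xi\cdot\eta|\le\rho[\xi]\,|\eta| .
\end{gathered}
\end{equation}
A \emph{passage} is a compact time interval on which $x=\Psi(b,\theta)$ with $C^1$ functions $b,\theta$, and on which $\rho(b)\ge t^{-N}$ and $\frac12\le t^2\delta_0(b)\le2$. The statements below concern all passages during which $b$ stays in a sufficiently small member of $p$. The constants do not depend on the passage.

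Put $F=U\circ\Psi$, $\sP=|\nabla_\theta F|/\rho^2$ and $\sD=[\dot b]+\delta_0$. We have $\nabla U=-\Psi_b\dot b-\Psi_\theta\dot\theta+O(\rho\delta_0)$. By \eqref{small} and \eqref{chart},
\[
\nabla_\theta F=-\Psi_\theta^T\Psi_\theta\dot\theta+O(\rho^2\sD),\qquad\nabla_bF=-\dot b+O(\rho\sD+\rho|\dot\theta|).
\]
The first relation gives
\begin{equation}\label{vert}
|\dot\theta|\le C(\sP+\sD),\qquad\nabla_\theta F\cdot\dot\theta\le|\nabla_\theta F|(C\sD-c\sP).
\end{equation}
The second one and Lemma \ref{sweep}(i) give, for each $\ell\in K_p$,
\begin{equation}\label{hor}
|\dot b+\nabla\ell|\le C\rho\big(\sP+\sD+|F-\ell|/\rho^2\big).
\end{equation}

We now use the talweg construction of \cite{Ku}, with $b$ as a parameter. Let $y(b,v)$ minimize $|\nabla_\theta F|$ on $\{\theta:F(b,\theta)=v\}$. By cell decomposition there are germs $a_0<\dots<a_I$, with $a_0\le F\le a_I$, such that on each band $a_i<v<a_{i+1}$ one of two cases occurs. Either the level sets are empty, and we put $\psi=0$. Or $y$ is Nash, each component of $\partial_vy$ has constant sign, and $\psi=\sum_j|\partial_vy_j|$ is monotone in $v$. The function
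\[
\Phi(b,v)=\int_{a_0}^v\psi(b,v')\,dv'
\]
is therefore semialgebraic and bounded. Monotonicity of $\psi$ gives $\psi\min_i|v-a_i|\le C$. Differentiating $F(b,y)=v$ in $v$, we obtain
\begin{equation}\label{talweg}
\psi(b,F)|\nabla_\theta F|\ge1\ \text{ if }F\notin\{a_i\},\qquad\min_i|F-a_i|\le C|\nabla_\theta F| .
\end{equation}

A germ $m>0$ is called \emph{fast at} $\ell\in K_p$ if $[\nabla\ell]+\delta_0\ll m/\rho^2$ for every gauge. By \eqref{small}, it is then fast at every $\ell'$ with $\ell'-\ell\lesssim m$. The next lemma says that fast ranges of levels can only be crossed downwards.

\begin{lemma}\label{barrier}
Let $m$ be fast at $\ell$, and let $\mathcal I\subset\R$ be a compact interval containing none of the limits of the germs $(a_i-\ell)/m$. Then $G=(F-\ell)/m$ satisfies $\dot G<0$ at every time at which $G\in\mathcal I$.
\end{lemma}

\begin{proof}
At such a time $|\nabla_\theta G|\ge c$ and $\sP\ge cm/\rho^2$, by \eqref{talweg}. Lemma \ref{sweep}(iii) and \eqref{vert} give $\dot G\le|\nabla_\theta G|(C\sD-c\sP)$. By \eqref{small} and \eqref{hor}, $\sD\le[\nabla\ell]+\delta_0+o(1)(\sP+\sD)$. Hence $\sD\le o(1)\sP$.
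\end{proof}

\begin{lemma}\label{length}
There are germs $c_1<\dots<c_J$ with the following properties.

{\rm(a)} The function $(F-c_j)/(c_{j+1}-c_j)$ has negative time derivative whenever it lies in $[\frac13,\frac23]$.

{\rm(b)} On a passage during which $|F-c_j|=\min_i|F-c_i|$,
\[
\int\Big(|\dot\theta|+\frac{|\dot b+\nabla c_j|}{\rho}+\frac{|F-c_j|}{\rho^2}\Big)dt\le C .
\]
In particular, every passage splits into at most $J$ passages as in {\rm(b)}, and $\int|\dot\theta|\,dt\le C$ on it.
\end{lemma}

\begin{proof}
Put $a_i$ and $a_{i+1}$ in the same cluster if their difference is not fast at $a_i$, and choose one germ $c_j$ from each cluster. Fix a gauge for which all the differences inside clusters satisfy $a_{i+1}-a_i\lesssim\rho^2([\nabla a_i]+\delta_0)$, and for which Lemma \ref{sweep}(iii) holds for $G=\Phi(b,F)$ on $\{F\notin\{a_i\}\}$. By \eqref{small}, the germs $[\nabla a_i]+\delta_0$ have the same order within a cluster. So the $j$-th cluster has diameter $\lesssim\rho^2\delta$, where $\delta=[\nabla c_j]+\delta_0$, and this is negligible compared with the adjacent fast differences. Lemma \ref{barrier} gives (a).

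Consider a passage as in (b). From \eqref{talweg}, \eqref{hor} and \eqref{small} we get successively
\begin{equation}\label{onj}
|F-c_j|\le C\rho^2(\sP+\delta),\qquad\sD\le2\delta+o(1)\sP,\qquad|\dot b+\nabla c_j|\le C\rho(\sP+\delta).
\end{equation}
It remains to bound $\int(\sP+\delta)\,dt$. We use the bounded semialgebraic function
\[
\widetilde\Phi(b,v)=\int_{a_0}^v\min\Big\{\psi,\frac1{\rho^2\delta}\Big\}dv'=\chi\big(b,\Phi(b,v)\big),
\]
where $\chi(b,s)$ satisfies $0\le\chi_s\le1$. Enlarge $\{a_i\}$ to a finite set $\Sigma$ of germs, so that $\chi$ is $C^1$ at $(b,\Phi(b,F))$ when $F\notin\Sigma$. By Lemma \ref{sweep} there is a second gauge $[\cdot]'$ such that $|\partial_b\chi\,\xi|\le[\xi]'$ and, for $\ell\in\Sigma$,
\[
|d(\widetilde\Phi(b,\ell(b)))\,\xi|\le[\xi]',\qquad|\partial_b(F-\ell)\,\xi|\le|\nabla_\theta F|\,[\xi]'\ \text{ on }\{F=\ell\}.
\]
We claim that, except at countably many times,
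\begin{equation}\label{lyap}
\frac d{dt}\widetilde\Phi(b,F)\le-c\sP+C\big(\delta+[\dot b]'\big).
\end{equation}

If $F\notin\Sigma$, then $|\nabla_\theta G|\ge1$. By \eqref{vert} and \eqref{onj}, the derivative is at most
\[
[\dot b]'+\chi_s|\nabla_\theta G|\,(C\delta-c\sP).
\]
The factor $\chi_s|\nabla_\theta G|=\min\{\psi|\nabla_\theta F|,\sP/\delta\}$ lies between $\min\{1,\sP/\delta\}$ and $\sP/\delta$. We use the lower bound if $\sP/\delta$ exceeds a large constant and the upper bound otherwise, and \eqref{lyap} follows.

Suppose now that $F=\ell\in\Sigma$. The times at which moreover $\frac d{dt}(F-\ell)\ne0$ are isolated. At the other times, \eqref{vert} and \eqref{onj} give $\sP\le C(\delta+[\dot b]')$. Since $\widetilde\Phi$ is Lipschitz in $v$, the derivative in \eqref{lyap} equals that of $\widetilde\Phi(b,\ell(b))$, which is at most $[\dot b]'$. This proves the claim.

The function $\widetilde\Phi(b,F)$ is continuous in time, so we may integrate \eqref{lyap}:
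\[
\int\sP\,dt\le C+C\int\big(\delta+[\dot b]'\big)dt .
\]
For a bounded germ $\varphi$, \eqref{small} and \eqref{onj} give $|\frac d{dt}\varphi(b)+d\varphi(\nabla c_j)|\le o(1)(\sP+\delta)$. The germ $d\varphi(\nabla c_j)$ has constant sign. Applying this to the germs defining the two gauges, we find
\[
\int\big(\delta+[\dot b]'\big)dt\le C+\eta\int(\sP+\delta)\,dt ,
\]
where $\eta$ is as small as we wish near $p$. The last two inequalities prove (b).
\end{proof}

\subsection{Improving an approximation}

An \emph{approximation of dimension $k$} is a curve $z(t)$, not necessarily continuous, which tends to a type $p$ of dimension $k$ and satisfies
\[
|x-z|=o(\tau),\qquad|x-z|=o(\dist(x,Y))\quad\text{for all nonempty $Y$ with }\dim Y<k .
\]
The projection of $x$ to the $\tau$-axis is an approximation of dimension $1$. Since $T(z)/t\to1$, Proposition \ref{tame} follows if some approximation satisfies $|x-z|=O(t^{-N})$. \emph{We assume from now on that there is none.}

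Let $z$ be an approximation, $Z\in p$ a $k$-graph, $K=K_p$, and $\sn(z):\R^l\to\R^d$ a Nash orthonormal frame of the normal space of $Z$. By Lemma \ref{reg}, after magnification around $z(t)$ at a scale that is $o(\dist(x,Y))$ for all $Y$ as above, $Z$ tends to a plane in $C^2$ and $\sn$ tends to a constant in $C^1$. So the point of $Z$ nearest to $x(t)$ is unique, is $C^1$ in $t$, and is again an approximation tending to $p$. We take it as $z(t)$ and put $r=|x-z|=\dist(x,Z)$. Our assumption implies that $l\ge1$ and $\limsup t^Nr=\infty$. We shall use two charts, both with $\delta_0=T^{-2}$.

\medskip
\emph{The ball chart.} Let $\rho\in K$ be positive, with $\limsup r/\rho(z)>0$ and $\rho\gg T^{-N}$. Since germs have limits, $\rho\ll\tau$ and $\rho\ll\dist(\cdot,Y)$ for $\dim Y<k$. Thus $\rho$ is admissible and $\alpha=\nabla\rho$ tends to $0$. As a base we take
\[
B_\rho=\{(z,\rho(z))\}\subset Z\times\R
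\]
with the induced metric. We set $\Psi=z+\rho W$, where $W=\sn\theta+s\alpha$ and $s$ is the bounded root of $2s=1-|\theta|^2-s^2|\alpha|^2$. Then $W$ is a smooth function of $(\sn,\alpha,\theta)$, so $|W_z\xi|\le[\xi]$ for some gauge. Moreover
\begin{equation}\label{sph}
\xi\cdot W+\tfrac12(\alpha\cdot\xi)(|W|^2-1)=0\qquad\text{for all }\xi\in T_zZ .
\end{equation}
We have $\Psi_\theta=\rho W_\theta$ and $\Psi_z\xi=\mathcal J\xi+\rho W_z\xi$, where $\mathcal J\xi=\xi+(\alpha\cdot\xi)W$. Identity \eqref{sph} and its derivatives in $\theta$ and $z$ give
\begin{gather*}
\mathcal J\xi\cdot\mathcal J\eta=\xi\cdot\eta+(\alpha\cdot\xi)(\alpha\cdot\eta),\qquad\mathcal J\xi\cdot W_\theta\upsilon=0,\\
\mathcal J\xi\cdot W_z\eta=-\mathrm{II}(\xi,\eta)\cdot W-\tfrac12\nabla^2\rho(\xi,\eta)(|W|^2-1),
\end{gather*}
where $\mathrm{II}$ is the second fundamental form of $Z$. The first expression is the metric of $B_\rho$. The last one is symmetric in $\xi,\eta$, so it is bounded by $C[\xi]\,|\eta|$. This proves \eqref{chart}.

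After magnification by $1/\rho$, the map $\Psi$ is $C^1$-close to a linear isometry, and $\Psi=z+\rho\,\sn\theta$ for $|\theta|=1$. Hence, at large times with $r\le\rho(z)$, we can write $x=\Psi(\tilde z,\theta)$ with $|\theta|\le1$ and $\tilde z=z+o(\rho)$. These coordinates are $C^1$ in a neighborhood of such times, $|\theta|-r/\rho(z)\to0$, and
\begin{equation}\label{match}
\tilde z=z\quad\text{when } r=\rho(z).
\end{equation}

\emph{The polar chart.} Suppose that
\begin{equation}\label{cut}
\limsup_{t\to\infty}r/\rho(z)\in\{0,\infty\}\quad\text{for every positive }\rho\in K .
\end{equation}
Call $\rho$ \emph{upper} in the first case and \emph{lower} in the second. The germ $T^{-N}$ is lower, while $\tau$ and $\dist(\cdot,Y)$, $\dim Y<k$, are upper. By cell decomposition, the sets
\[
\{(z,r):\ z\in S,\ \rho_-(z)<r<\rho_+(z)\},\qquad S\in p,\quad\rho_-\text{ lower},\quad\rho_+\text{ upper},
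\]
generate a type $q$ of dimension $k+1$ on $Z\times(0,\infty)$. Over a member of $p$, a set $Y\subset\overline Z\times\R$ of dimension at most $k$ is a finite union of graphs of germs $h_i\in K$. Near $q$, each $|h_i|$ is much smaller or much larger than $r$. By Lemma \ref{reg}, this remains true within distance $r$ of $z$. Hence
\begin{equation}\label{far}
r\lesssim\dist((z,r),Y)\quad\text{near }q,
\end{equation}
and $r$ is admissible for $q$. The map $\Psi=z+r\,\sn(z)\theta$, with $|\theta|=1$ and $b=(z,r)$, satisfies \eqref{chart} with $\rho=r$. Indeed, $\sn\theta\cdot d\sn(\xi)\theta=0$, and $\xi\cdot d\sn(\eta)\theta$ is symmetric in $\xi,\eta\in T_zZ$.

\begin{lemma}\label{nodip}
If \eqref{cut} holds, then $(z(t),r(t))$ tends to $q$.
\end{lemma}

\begin{proof}
Otherwise there is a lower germ $\rho$ such that $r\le\rho(z)$ at arbitrarily late times. We shall find a level that $U(x)$ crosses infinitely often, although it can only cross it downwards.

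Apply Lemma \ref{length} to the polar chart. Let $\mathcal N\in q$ be a set on which its conclusions hold, and on which $r|\nabla(c_i-c_j)|\le C|c_i-c_j|$ for all $i,j$. Replacing $\rho$ by a larger lower germ, we may assume that $\rho\gg T^{-N}$ or that $\rho$ is a large multiple of $T^{-N}$; either is enough for the ball chart and its passages. We may also assume that $(z,r)\in\mathcal N$ at all late times at which
\[
\lambda:=r/\rho(z)\ge1 .
\]
The function $\lambda(t)$ crosses every compact interval of $[1,\infty)$ in both directions at arbitrarily late times.

For a function $h$ on $\mathcal N$ and a real $s\ge1$, let $h^s\in K$ be the germ $h(z,s\rho(z))$. We need two consequences of \eqref{order}.

(O1) \emph{For each $h$ there is $R$ with the following property. For every $R'>R$ and $z$ near $p$, the function $h$ has constant sign and is uniformly comparable to $h^R$ on $R\le\lambda\le R'$.} To see this, consider the type generated by the sets $\{z\in S,\ R<\lambda<h_0(z)\}$, with $S\in p$, $R\in\R$ and $h_0\to+\infty$. On it each polynomial in $(z,\lambda)$ has one dominant term $\pi(z)\lambda^j$. So $h=0$ or $h\asymp h_1(z)\lambda^\kappa$ on this type.

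(O2) \emph{A semialgebraic family of germs in $K$ with real parameters has finitely many orders.} Indeed, the polynomials in \eqref{order} can be taken of bounded degree, and polynomials of different orders are linearly independent over $\R$.

\smallskip
\textbf{Step 1.} Put $S_j=-\nabla c_j\cdot\nabla\log\lambda$. A \emph{$j$-interval} is a late time interval on which $\lambda\ge1$ and $|F-c_j|=\min_i|F-c_i|$. For bounded $\lambda$ and $z$ near $p$ we have $1\le r|\nabla\log\lambda|\le2$. By Lemma \ref{length}(b), the integral of $S_j$ over a $j$-interval differs from the increment of $\log\lambda$ by at most $C$. Each crossing consists of at most $J$ such intervals.

Fix a large constant $\Gamma$. It follows that there are $\Lambda>1$ and indices $j,j'$ with the following property. For arbitrarily large $R$ there are arbitrarily late $j$-intervals $\mathcal I$ and $j'$-intervals $\mathcal I'$, on which $R\le\lambda\le\Lambda R$, such that
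\[
\int_{\mathcal I}S_j\,dt\ge\Gamma,\qquad\int_{\mathcal I'}S_{j'}\,dt\le-\Gamma .
\]
By (O1), $S_j>0>S_{j'}$ for large $\lambda$, so $j\ne j'$. Among the consecutive differences between $c_j$ and $c_{j'}$, let $m=c_{i+1}-c_i$ be the largest for large $\lambda$, and put $\mu=m/r^2$. With $C$ independent of $\Gamma$, we obtain
\begin{equation}\label{mu}
|S_j|+|S_{j'}|=S_j-S_{j'}\le C\mu,\qquad\int_{\mathcal I}\mu\,dt\ge\frac\Gamma C,\qquad\int_{\mathcal I'}\mu\,dt\ge\frac\Gamma C .
\end{equation}
If $\Gamma$ is large, Lemma \ref{length}(b) shows that $|F-c_j|<m/3$ somewhere in $\mathcal I$, and that $|F-c_{j'}|<m/3$ somewhere in $\mathcal I'$. Thus, for every $R$,
\begin{equation}\label{both}
\frac{F-c_i}m\ \text{ takes values }<\tfrac13\text{ and }>\tfrac23\text{ at arbitrarily late times with }\lambda\ge R .
\end{equation}

\textbf{Step 2.} Let $\varphi\in K$ be bounded and let $v=\nabla_zc_j$. The function $\varphi(z(t))$ converges, and $r|\nabla\varphi|\to0$. By Lemma \ref{length}(b), $\int_{\mathcal I}\nabla\varphi\cdot v\,dt\to0$ as $\mathcal I$ recedes to infinity. Also $\int_{\mathcal I}\delta_0\,dt\to0$. Comparing with \eqref{mu} and using (O1), we get
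\begin{equation}\label{fast}
|\nabla\varphi\cdot v^s|+\delta_0\ll\mu^s
\end{equation}
for all $s$ beyond a threshold that depends on $\varphi$.

We remove this dependence. For large $R$, the span over $K$ of the vectors $v^s$, $s\ge R$, does not depend on $R$. Let $e$ be its dimension. By (O2), the maximal order of $|v^{s_1}\wedge\dots\wedge v^{s_e}|$ over $s_1,\dots,s_e\ge R$ is attained, and it is the same for all $R\ge R_1$, if $R_1$ is large. By Cramer's rule, $v^{R_1}$ is then a combination, with bounded coefficients, of vectors $v^s$ with $s$ as large as we please. All the $\mu^s$ with $s\geq R_1$ have the same order, by (O1). So \eqref{fast} holds at $s=R_1$ for every $\varphi$.

Replace $\rho$ by $R_1\rho$, which does not change $S_j$. The gradient of $c_j$ along $B_\rho=\{\lambda=1\}$ differs from $\nabla c_j$ by a vector of length at most $r|S_j|\le Cr\mu$. Hence, by \eqref{small} and \eqref{fast}, the restriction of $m$ to $B_\rho$ is fast at $c_j$ in the ball chart. It is therefore fast at $c_i$.

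\smallskip
\textbf{Step 3.} By Lemma \ref{barrier}, there is $\gamma\in[\frac13,\frac23]$ such that, with $\ell=c_i+\gamma m$, the function $F-\ell|_{B_\rho}$ has negative derivative at its zeros in the ball chart. By Lemma \ref{length}(a), the same holds for $F-\ell$ in the polar chart. Define
\[
G(t)=\begin{cases}U(x)-\ell(z,r),& r\ge\rho(z),\\ U(x)-\ell(\tilde z,\rho(\tilde z)),& r\le\rho(z).\end{cases}
\]
By \eqref{match}, $G$ is continuous. At each late zero, every branch that is defined there has negative derivative. So $G$ eventually has constant sign, which contradicts \eqref{both}.
\end{proof}

\begin{lemma}\label{alt}
Either there is an approximation of dimension $k+1$, or the following hold:

{\rm(i)} $r>0$ for large $t$, and $\dist(x,Y)/r$ has a limit in $[0,\infty]$ for every nonempty $Y$;

{\rm(ii)} there is an approximation $z'$ of dimension $k$ with $|x-z'|=o(r)$.
\end{lemma}

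\begin{proof}
Suppose that \eqref{cut} holds. By Lemmas \ref{nodip} and \ref{length}, the polar coordinate $\theta$ has a limit $\theta_\infty$. The curve $z'=z+r\,\sn(z)\theta_\infty$ tends to a type of dimension at most $k+1$, and $|x-z'|=o(r)$. The map $x\mapsto(z,r)$ is semialgebraic, and it is uniformly Lipschitz within distance $r$ of $x(t)$. So \eqref{far} gives $\dist(x,Y)\ge cr$ whenever $\dim Y\le k$. Thus $z'$ is an approximation of dimension $k+1$.

If \eqref{cut} fails, there is $\rho\in K$ with $0<\limsup r/\rho(z)<1$, and then $\rho\gg T^{-N}$. By Lemma \ref{length}, the coordinate $\theta$ of the ball chart has a limit $\theta_\infty$, and $r/\rho(\tilde z)\to|\theta_\infty|>0$. The curve $z'=\Psi(\tilde z,\theta_\infty)$ satisfies (ii). Finally, $\dist(z',Y)/\rho(\tilde z)$ is a germ evaluated at $\tilde z$, so it has a limit. This gives (i).
\end{proof}

\subsection{Proof of Proposition \ref{tame}}

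Let $k$ be the maximal dimension of an approximation. Let $\mathcal F$ be the family of the functions $r=\dist(x,Z)$ obtained as above from all approximations of dimension $k$. Each of them satisfies (i) and (ii) of Lemma \ref{alt}. In particular, the ratio of any two has a limit.

Call a set $Y$ \emph{close} if $\dist(x,Y)=o(r)$ for all $r\in\mathcal F$. The whole space is close, and no set of dimension less than $k$ is. If $Y$ is not close, then eventually $\dist(x,Y)\ge cr$ for some $r\in\mathcal F$. So a finite union is close only if one of its members is. Consequently there is a close $k'$-graph $B$, where $k'\ge k$ is the least dimension of a close set.

Since $\overline B\setminus B$ is not close, we can choose $y(t)\in B$ with $|x-y|\le2\dist(x,B)$. Then $|x-y|=o(\dist(x,Y))$ whenever $\dim Y<k'$. If $S\subset B$, one of the sets $S$ and $B\setminus S$ is close. By Lemma \ref{reg}(i), $y$ eventually stays in that one. Hence $y$ is an approximation of dimension $k'$. It follows that $k'=k$ and $\dist(x,B)\in\mathcal F$. As $B$ is close, this positive function is $o$ of itself, which is absurd. The proposition is proved.\qed

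\section{Continuity of the global attractor}\label{s5}

Let $u$ be as in Theorem \ref{pers}, let $u_*$ and $a$ be given by Lemma \ref{loj}, and fix $\beta_0>\beta_*$. We reverse time and put $v(t)=u(-t)-u_*$, so that
\begin{equation}\label{rev}
v'-\beta_*v''=\nabla\E(u_*+v),\qquad\|v\|_V+\|v'\|_H=O(t^{-a})\quad(t\to\infty).
\end{equation}
Let $L=A+g'(u_*)$ and $L(t)=A+g'(u_*+v(t))$, and let $P$ be the orthogonal projection of $H$ onto the finite-dimensional space $\ker L$. Lemma \ref{lin} will be used with time reversed.

\subsection{Reduction to a gradient system}

\begin{lemma}\label{red}
For every $N$ there are a finite-dimensional space $H_N\subset D(A)$, with the scalar product of $H$, a Nash function $U$ near $0\in H_N$, and a curve $x(t)\in H_N$ with three bounded derivatives, such that
\[
|x|=O(t^{-a}),\qquad\|v-x\|_V+|x'+\nabla U(x)|=O(t^{-N-2}).
\]
\end{lemma}

\begin{proof}
Choose an integer $\kappa\ge2$ with $\kappa a\ge N+2$. We first construct an approximate center manifold. We look for a polynomial vector field $X$ on $\ker L$, acting as a derivation, and for a polynomial map $\Xi(y)=y+h(y)$, with $h(y)\in D(A)\cap(\ker L)^\perp$, such that $X,h=O(|y|^2)$ and
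\begin{equation}\label{formal}
X\Xi-\beta_*X^2\Xi-\nabla\E(u_*+\Xi)=O(|y|^{\kappa})\quad\text{in }H .
\end{equation}
In degree $j\ge2$ this prescribes $X_j-Lh_j$ in terms of the homogeneous parts of lower degree. So it can be solved recursively.

Put $y=Pv$, $s=y'-X(y)$ and $w=v-\Xi(y)$. Subtracting \eqref{formal} from \eqref{rev}, we get
\[
D\Xi(y)(s-\beta_*s')+w'-\beta_*w''-Lw=O\big(t^{-a}(|s|+\|w\|_V)+t^{-\kappa a}\big)\quad\text{in }H .
\]
Applying $P$ and then $I-P$, we see that $s-\beta_*s'$ and $w'-\beta_*w''-Lw$ separately obey the same bound. We integrate the first expression from $+\infty$, and apply \eqref{green} to the second after cutting off near $t=0$. A bound $|s|+\|w\|_V=O(t^{-b})$ is thus improved to $O(t^{-b-a}+t^{-\kappa a})$. After finitely many steps, $|s|+\|w\|_V=O(t^{-N-2})$.

It remains to show that $X$ is a gradient up to order $\kappa$, also when $\beta_*>0$. The argument is the familiar one for the isotropy of invariant manifolds of conformally symplectic flows. Consider the one-form $\omega=(X\Xi,d\Xi)_H$ on $\ker L$. Its Lie derivative is $\mathcal L_X\omega=(X^2\Xi,d\Xi)_H+\frac12d\|X\Xi\|_H^2$. By \eqref{formal},
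\[
\omega-\beta_*\mathcal L_X\omega=d\Big(\E(u_*+\Xi)-\frac{\beta_*}2\|X\Xi\|_H^2\Big)+O(|y|^\kappa),
\]
with an analytic remainder. Hence $(1-\beta_*\mathcal L_X)d\omega=O(|y|^{\kappa-1})$. Since $\mathcal L_X$ raises the order of vanishing at $0$, we have $d\omega=O(|y|^{\kappa-1})$. By Poincar\'e's lemma, $\omega=dS+O(|y|^\kappa)$ for a polynomial $S$.

Let $H_N$ be spanned by the coefficients of $\Xi$. Let $\pi$ be the nearest point projection of $H_N$ onto the manifold $\Xi(\ker L)$, which is Nash near $0$, and put $U=-S\circ P\circ\pi$. At $\Xi(y)$, the vectors $-\nabla U$ and $X\Xi$ are tangent to the manifold and represent $dS$ and $\omega$, respectively. So they differ by $O(|y|^\kappa)$, and we can take $x=\Xi(y)$.
\end{proof}

\begin{lemma}\label{frame}
We have $\|v''\|_H=O(t^{-2-a})$. Moreover, for large $t$ there are $C^2$ curves $e_i(t)$, converging in $D(A)$ to a basis of $\ker L$, and $C^1$ functions $\mu_i(t)\to0$, such that $t\mu_i(t)$ has a limit in $[-\infty,\infty]$ and
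\[
\|L(t)e_i-\mu_ie_i\|_H+\|e_i'\|_H+\|e_i''\|_H+|\mu_i'|=o(1/t).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{red} and Proposition \ref{tame} with $N=20$. Let $h$ be a semialgebraic function which is $C^2$ on the balls of radius $t^{-3}$ around $x(t)$, with first and second derivatives $O(t^4)$. Then
\[
\frac d{dt}h(x)=-(\nabla U\cdot\nabla h)(z)+O(t^{-10}).
\]
So $t^{b+1}\frac d{dt}h(x)$ has a limit in $[-\infty,\infty]$ for rational $b\in[0,3]$. Integrating in time, we conclude that
\begin{equation}\label{hardy}
h(x)=O(t^{-b})\ \Longrightarrow\ \frac d{dt}h(x)=O(t^{-b-1}),\qquad
h(x)=O(1)\ \Longrightarrow\ \frac d{dt}h(x)=o(1/t).
\end{equation}
Applied to the coordinates and then to $\nabla U$, this gives $x'=O(t^{-1-a})$ and $(\nabla U(x))'=O(t^{-2-a})$. Landau's inequality yields first $v'+\nabla U(x)=O(t^{-11})$ and then $v''+(\nabla U(x))'=O(t^{-5})$ in $H$. This proves the first assertion.

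The operators $A+g'(u_*+x)$, $x\in H_N$, form an analytic self-adjoint family with domain $D(A)$. Using the Riesz projection for the eigenvalues near $0$, we obtain analytic maps $\mathsf E(x):\ker L\to D(A)$, isometric in $H$ and with $\mathsf E(0)=I$, such that
\[
\big(A+g'(u_*+x)\big)\mathsf E(x)=\mathsf E(x)\mathsf B(x).
\]
Here $\mathsf B(x)$ is symmetric and $\mathsf B(0)=0$. We replace $\mathsf B$ by a Taylor polynomial, making an error $O(t^{-2})$ along $x(t)$. Its ordered eigenvalues $\nu_i$ are then semialgebraic and locally Lipschitz, so $t^2(\nu_{i+1}-\nu_i)(x(t))$ has a limit. We put $\nu_i$ and $\nu_{i+1}$ in the same group if this limit is finite.

Let $\Pi$ be the spectral projection of a group and $\mu$ the mean of its eigenvalues. Different groups are separated by more than $t^{-2}$, so $\Pi$ and $\mu$ satisfy the assumptions made on $h$. Therefore $\Pi(x(t))$ has a limit $\Pi_\infty$, and $t\mu(x(t))$ has a limit. By \eqref{hardy}, the time derivatives of $\Pi(x(t))$ and $\mu(x(t))$ are $o(1/t)$. Also $\mathsf B\Pi=\mu\Pi+O(t^{-2})$.

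Let $e_\infty$ run through a basis of the range of $\Pi_\infty$, for each group, and put $e(t)=\mathsf E(x(t))\Pi(x(t))e_\infty$. Then $\|e'\|_{D(A)}=o(1/t)$, and all the required properties hold except possibly the bound on $e''$. Replacing $e(t)$ by $\int_t^{t+1}e(s)\,ds$ gives this bound and preserves the others.
\end{proof}

\subsection{The linearized equation}

Fix $\sigma\in(1,1+a)$ such that $-\sigma$ is not the limit of any $t\mu_i(t)$. Let $\mathcal Z_T$ be the space of continuous functions $h:[T,\infty)\to H$ with finite norm $\|h\|_{\mathcal Z_T}=\sup_{t\ge T}t^{\sigma+1}\|h(t)\|_H$.

\begin{lemma}\label{inv}
There are $T$ and $C$ with the following property. For each $\beta\in[0,\beta_0]$ there is a linear operator $\mathcal R_\beta$ on $\mathcal Z_T$ such that $\xi=\mathcal R_\beta h$ satisfies
\[
\xi'-\beta\xi''-L(t)\xi=h,\qquad|\xi(t)|_\beta\le Ct^{-\sigma}\|h\|_{\mathcal Z_T},\qquad t\ge T .
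\]
\end{lemma}

\begin{proof}
Let $\|h\|_{\mathcal Z_T}=1$. All constants will be independent of $\beta$ and of large $T$. Write $h=\sum k_ie_i+h_1$ with $Ph_1=0$, so that $|k_i|+\|h_1\|_H\le Ct^{-\sigma-1}$. Extend $h_1$ as a constant for $t\le T$. Lemma \ref{lin} gives $w$ with
\[
w'-\beta w''-Lw=h_1,\qquad|w(t)|_\beta\le Ct^{-\sigma-1}\quad(t\ge T).
\]

Let $\Lambda_i(t)$ be the small root of $\Lambda-\beta\Lambda^2=\mu_i(t)$. Uniformly in $\beta$, we have $\Lambda_i=(1+o(1))\mu_i$ and $\Lambda_i'=o(1/t)$. Moreover
\begin{equation}\label{factor}
(1-\beta\Lambda_i-\beta\partial_t)(\partial_t-\Lambda_i)=\partial_t-\beta\partial_t^2-\mu_i+\beta\Lambda_i' .
\end{equation}
Integrating from $+\infty$, we solve $(1-\beta\Lambda_i-\beta\partial_t)\zeta_i=k_i$ with $|\zeta_i|\le Ct^{-\sigma-1}$. The equation $y_i'-\Lambda_iy_i=\zeta_i$ reads
\[
t(t^\sigma y_i)'=(t\Lambda_i+\sigma)\,t^\sigma y_i+t^{\sigma+1}\zeta_i .
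\]
By the choice of $\sigma$, the coefficient $t\Lambda_i+\sigma$ has constant sign and is bounded away from zero. We integrate from $T$ if it is negative and from $+\infty$ if it is positive. This gives $|y_i|+|y_i'|\le Ct^{-\sigma}$.

The function $\xi=w+\sum y_ie_i$ satisfies the required bound. By \eqref{factor} and Lemma \ref{frame},
\[
\|\xi'-\beta\xi''-L(t)\xi-h\|_H\le Ct^{-a}\|w\|_V+o(1/t)\sum(|y_i|+|y_i'|)=o(t^{-\sigma-1}).
\]
For large $T$ the error operator has norm at most $\frac12$ on $\mathcal Z_T$, and a Neumann series removes it.
\end{proof}

\subsection{Proofs of Theorem \ref{pers} and Corollary \ref{wave}}

The function $v+\xi$ solves \eqref{rev} with $\beta$ in place of $\beta_*$ if and only if
\[
\xi'-\beta\xi''-L(t)\xi=(\beta-\beta_*)v''+\mathcal Q(t,\xi),
\]
where $\mathcal Q(t,\xi)=g(u_*+v+\xi)-g(u_*+v)-g'(u_*+v)\xi$. For small $\xi_1,\xi_2$,
\[
\|\mathcal Q(t,\xi_1)-\mathcal Q(t,\xi_2)\|_H\le C(\|\xi_1\|_V+\|\xi_2\|_V)\|\xi_1-\xi_2\|_V .
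\]
By Lemma \ref{frame} and since $\sigma<1+a$, we have $v''\in\mathcal Z_T$. Since $2\sigma>\sigma+1$, the map
\[
h\mapsto(\beta-\beta_*)v''+\mathcal Q(\cdot,\mathcal R_\beta h)
\]
is a contraction of a ball of radius $C|\beta-\beta_*|$ in $\mathcal Z_T$, for $\beta$ close to $\beta_*$. Its fixed point gives the solution $u^\beta$ and the required estimate on $(-\infty,-T]$.

We continue $u^\beta$ forward in time. The difference $w=u^\beta-u$ satisfies
\[
\beta w''+w'+Aw=g(u)-g(u+w)-(\beta-\beta_*)u'' .
\]
The map $g$ is Lipschitz near the compact set $u([-T,0])$. By \eqref{diss} and Gronwall's lemma, $u^\beta$ exists up to $t=0$, and $|w|_\beta\le C|\beta-\beta_*|$ on $[-T,0]$. Theorem \ref{pers} is proved.\qed

\medskip
For Corollary \ref{wave}, take $H=L^2(\Omega)$, $V=H^1_0(\Omega)\subset L^6(\Omega)$, $A=-\Delta$ and $g(u)=f(u)-h$. By parabolic smoothing, a complete bounded solution for $\beta_*=0$ is bounded in $D(A)$ together with all its time derivatives. Theorem \ref{pers} gives
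\[
\|u^\beta(0)-u(0)\|_V\le C\beta,\qquad\|u^\beta_t(0)-u_t(0)\|_H\le C\sqrt\beta .
\]
The solution $u^\beta$ is bounded backward in time, so $(u^\beta(0),u_t^\beta(0))\in\mathcal W_\beta$. It remains to apply this to the points of a finite $\eta$-net of the compact set $\mathcal W_0$, for each $\eta>0$.\qed

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1.} Let $\phi$ be a complete bounded solution for $\beta_*$, with mean $m$. By \eqref{dict} and Lemma \ref{smooth}, Theorem \ref{pers} applies to $u=\overline\phi$. The function $\phi^\beta=m+u^\beta$, continued by $S_\beta(t)$ for $t\ge0$, is a complete bounded solution. This proves (P2).

\textbf{Step 2.} Let $\beta_j\to\beta_*$. By Lemma \ref{smooth}, every sequence of complete bounded solutions for the parameters $\beta_j$, with means in $[-M,M]$, has a subsequence that converges locally uniformly with all derivatives. The limit is a complete bounded solution for $\beta_*$. Hence $\dist_{H^k_p\times H^k_p}(\A_\beta,\A_{\beta_*})\to0$, and $\A_{\beta_*}$ is compact in $H^k_p\times H^k_p$.

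Conversely, (P2) and Lemma \ref{smooth} give, by interpolation,
\[
(\phi^\beta(0),\phi_t^\beta(0))\to(\phi(0),\phi_t(0))\quad\text{in }H^k_p\times H^k_p .
\]
Applying this to finite $\eta$-nets of $\A_{\beta_*}$, we get $\dist_{H^k_p\times H^k_p}(\A_{\beta_*},\A_\beta)\to0$. Both arguments respect a fixed mean, so (P1) follows.

\textbf{Step 3.} Suppose that (P3) fails. Then there are $\beta_j\to\beta_*$, $t_j\to\infty$, and solutions $\phi_j$ starting in $\mathcal B_{\beta_j}(R)$ at time $-t_j$, whose distance from $\A_{\beta_j}$ at time $0$ is bounded below by a positive constant. Along a subsequence, $\langle\phi_j\rangle$ converges locally uniformly to a constant $m\in[-M,M]$, and $\sqrt{\beta_j}\,\langle\partial_t\phi_j(0)\rangle\to0$.

For $t\ge t_R-t_j$, by \eqref{abs}, the function $\overline{\phi_j}$ solves $\beta_jw''+w'+Aw=h_j$ with $h_j$ bounded in $L^2$. We apply \eqref{diss} to the homogeneous part and to $A_0^{1/2}$ times the forced part. Thus $\overline{\phi_j}$ is the sum of a term decaying exponentially in $H^2_p$ and of a term bounded in $L^\infty(H^3_p)\cap H^1_{loc}(L^2)$. So a subsequence of $\phi_j$ converges in $C_{loc}(\R;H^2_p)$ to a complete bounded solution $\phi$ for $\beta_*$, with mean $m$.

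Let $\phi^{\beta_j}$ be given by (P2). The difference $\overline{\phi_j}-\overline{\phi^{\beta_j}}$ solves the same linear equation, with a right-hand side that is bounded in $H$ and tends to zero locally uniformly on $(-\infty,0]$. By \eqref{diss}, its norm $|\cdot|_{\beta_j}$ at time $0$ tends to zero. This is a contradiction, and Theorem \ref{main} is proved.\qed

\end{document}
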